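# On Minimum Spanning Strong Subdigraphs of Semicomplete Multipartite Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a strongly connected digraph. The Minimum Spanning Strong Subdigraph problem (MSSS) asks for a strongly connected spanning subdigraph of $D$ with as few arcs as possible. It contains Hamiltonian Cycle and is therefore NP-hard. In 2001, Bang-Jensen and Yeo gave polynomial time algorithms for extended semicomplete digraphs and for semicomplete bipartite digraphs. They conjectured that one exists for all semicomplete multipartite digraphs.

In this paper, we prove their conjecture. The algorithm rests on a min-max theorem: in a strong semicomplete multipartite digraph, the optimum equals the maximum number of pairwise arc-disjoint cuts. We also obtain a min-max formula and a polynomial time algorithm for out-branchings with a prescribed root and the fewest leaves.

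## 1 Introduction

How many arcs of a strongly connected (*strong*) digraph $D$ must be kept if it is to remain strong? We write $m(D)$ for the answer. A digraph on $n\ge 2$ vertices has $m(D)=n$ exactly when it is Hamiltonian, so the following problem is NP-hard.

> **Minimum Spanning Strong Subdigraph (MSSS)**
> *Instance:* A strong digraph $D$ on $n\geq 2$ vertices.
> *Task:* Find a strong spanning subdigraph of $D$ with $m(D)$ arcs.

Approximation algorithms for general digraphs were given by Khuller, Raghavachari and Young [9] and by Vetta [12]. Exact algorithms have been sought in classes where Hamiltonicity is tractable, above all in generalizations of tournaments. Strong semicomplete digraphs are Hamiltonian by Camion's theorem [5]. Bang-Jensen, Huang and Yeo [2] solved MSSS for quasi-transitive digraphs. Bang-Jensen and Yeo [3] solved it for extended semicomplete digraphs and for semicomplete bipartite digraphs. In all these classes $m(D)=n+\varepsilon(D)$, where $\varepsilon(D)\geq 0$ is the least number of paths in a partition of the vertices into paths and cycles.

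The last two classes lie in the class of *semicomplete multipartite digraphs* (SMDs). An SMD is obtained from a complete multipartite graph by replacing each edge with an arc or with two opposite arcs. Building on a structure theorem of Yeo [13], Bang-Jensen, Gutin and Yeo [1] showed that Hamiltonicity of SMDs can be decided in polynomial time. Bang-Jensen and Yeo [3] then conjectured that MSSS is polynomial on SMDs as well. To our knowledge, this conjecture has remained open.

The formula $n+\varepsilon(D)$ does not extend to SMDs. Take 2-cycles $w_is_iw_i$ for $1\le i\le p$, with all $w_i$ in one part and each $s_i$ in a part of its own. Direct every other arc from the smaller index to the larger, except for the arcs $s_{i+1}s_i$. Then $\varepsilon(D)=0$. However, a strong spanning subdigraph needs two arcs at each $w_i$ and all $p-1$ exceptional arcs.

| Class | $m(D)$ | Polynomial time algorithm |
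|---|---|---|
| semicomplete | $n$ | [5] |
| quasi-transitive | $n+\varepsilon(D)$ | [2] |
| extended semicomplete, semicomplete bipartite | $n+\varepsilon(D)$ | [3] |
| semicomplete multipartite | Theorem 2 | Theorem 1 |

*Table 1: Earlier and new results on MSSS.*

**Our results and techniques.** Our main result confirms the conjecture.

**Theorem 1.** *MSSS can be solved in deterministic polynomial time on semicomplete multipartite digraphs.*

A *cut* is the set of arcs entering a nonempty proper subset of the vertices. A strong spanning subdigraph meets every cut, so any family of disjoint cuts gives a lower bound on $m(D)$. We show that the best such bound is exact.

**Theorem 2.** *For every strong semicomplete multipartite digraph $D$, the number $m(D)$ equals the maximum number of pairwise disjoint cuts.*

We first solve a one-directional version of the problem, in which every vertex only has to be reachable from a root. This is the minimum leaf out-branching problem. It is NP-hard in general and polynomial on acyclic digraphs [8].

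**Theorem 3.** *Given a semicomplete multipartite digraph and a vertex $y$ from which all vertices are reachable, an out-branching rooted at $y$ with the fewest leaves can be found in polynomial time.*

The branching is grown one vertex at a time. If every choice of the next vertex were obstructed, we could add two obstructions and split their sum into a better one. This plan follows Lovász's proofs [10] of Edmonds' branching theorem and of the Lucchesi–Younger theorem [11], although the splitting step is specific to SMDs. For Theorem 2 we then choose an optimal out-branching and an optimal in-branching compatibly, and glue parts of them together.

**Organization of the paper.** Section 2 collects definitions and known results, and introduces our lower bounds. Section 3 proves the min-max formula for branchings, and Section 4 uses it to prove Theorem 2. Section 5 contains the algorithms of Theorems 1 and 3.

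## 2 Preliminaries

### 2.1 Basic Definitions

Digraphs have no loops or parallel arcs, but may have 2-cycles. Walks, paths and cycles are directed. We write $u\to v$, and say that $u$ **dominates** $v$, if $uv$ is an arc. The in- and out-neighborhoods of $v$ are $N^-(v)$ and $N^+(v)$. A **source** is a vertex with no in-neighbor. The **converse** of a digraph is obtained by reversing all arcs. A **cycle factor** is a spanning union of disjoint cycles, and $v^-$ and $v^+$ denote the predecessor and successor of $v$ in it.

An **out-branching** is a spanning tree directed away from its root. Its **leaves** are its vertices of out-degree zero. In-branchings and their leaves are defined by passing to the converse.

In an SMD we write $u\approx v$ if $u$ and $v$ lie in the same part. Thus $u\not\approx v$ implies $u\to v$ or $v\to u$.

The bracket $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise. For a function $f$ on vertices, $f(Q)$ is the sum of $f$ over a set or walk $Q$, counted with multiplicity.

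We use four known results.

**Fact 4** (Gutin [7]). *If the vertices of an SMD can be partitioned into one path and any number of cycles, then it has a Hamiltonian path, which can be found in polynomial time.*

**Fact 5** (Yeo [13]). *Suppose an SMD has a cycle factor but no Hamiltonian cycle. Then there are a cycle factor, a cycle $C$ in it, and a part that contains $u^+$ and $v^-$ for every arc $uv$ entering $V(C)$.*

**Fact 6** (Bang-Jensen and Yeo [3]). *Suppose the $n$ vertices of a strong semicomplete bipartite digraph can be partitioned into $k\geq1$ paths and any number of cycles. Then it has a strong spanning subdigraph with at most $n+k$ arcs, which can be found in polynomial time.*

**Fact 7** (Bang-Jensen, Gutin and Yeo [1]). *A Hamiltonian cycle of an SMD, if there is one, can be found in polynomial time.*

### 2.2 Independent Pairs and Their Values

An **independent pair**, or just a **pair**, in an $n$-vertex digraph consists of vertex sets $O$ and $I$ with no arc from $O$ to $I$. The sets may intersect. We put
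$$W=O\cap I,\qquad A=O\setminus I,\qquad B=I\setminus O,\qquad S=V\setminus(O\cup I).$$
Let $\chi$ be $1$ on $W$, $0$ on $A\cup B$, and $-1$ on $S$. The **excess** of the pair is $\mathrm{ex}=\chi(V)=|O|+|I|-n$. In an SMD, a nonempty set $W$ lies in a single part, which we denote by $V^*$. Primes and subscripts on a pair carry over to all of this notation.

An arc is **tight** if its tail is in $O$ or its head is in $I$. Tight arcs have length $0$ and all other arcs have length $1$. The notation $\mathrm{len}$ and $\mathrm{dist}$ always refers to these lengths. Since $\mathrm{len}(uv)=1-[u\in O]-[v\in I]$, every walk $Q$ from $u$ to $v$ satisfies
$$\mathrm{len}(Q)=[u\in I]+[v\in O]-1-\chi(Q).\tag{1}$$
In particular, $\chi(Q)\le[u\in I]$ and $\chi(Q)\le[v\in O]$.

For a strong digraph $D$, define
$$k(D)=\max\big(\mathrm{ex}+\mathrm{dist}(y,x)\big),$$
where the maximum is over all pairs and all vertices $y,x$. This number is nonnegative, and it is the same for $D$ and its converse.

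By (1), enlarging $O$ or $I$ never decreases $\mathrm{ex}+\mathrm{dist}(y,x)$. A pair is **maximal** if neither set can be enlarged. This means that each vertex outside $O$ has an out-neighbor in $I$, and each vertex outside $I$ has an in-neighbor in $O$.

**Lemma 8.** *A strong digraph $D$ on $n\ge2$ vertices has $n+k(D)$ pairwise disjoint cuts.*

*Proof.* Take the arcs leaving $u$ for each $u\in O$, the arcs entering $v$ for each $v\in I$, and the arcs entering $\{v:\mathrm{dist}(y,v)\geq j\}$ for $1\le j\le \mathrm{dist}(y,x)$. ∎

**Lemma 9.** *If $D$ is a strong SMD with $k(D)\ge1$, then $k(D)$ is attained by a maximal pair with $y,x\in W$.*

*Proof.* Among all choices attaining $k(D)$, take one with the largest excess. Its pair is maximal. Let $t=\mathrm{dist}(y,x)$. If $t=0$, then $\mathrm{ex}\geq1$, and we may take $y=x\in W$.

Let $t\geq1$ and $T=\{v:\mathrm{dist}(y,v)\geq t\}$. No tight arc enters $T$. It suffices to show that $T$ meets $W$, since we can then move $x$ into $W$ and treat $y$ in the converse digraph. Suppose that $T\cap W=\emptyset$.

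The pair $(O\setminus T,I\cup T)$ is independent. Its excess is $\mathrm{ex}+|T\cap S|$, and its distance from $y$ to $x$ is at least $t-1$. By our choice, $T\cap S=\emptyset$. An in-neighbor of $T\cap I$ lies in $T\setminus O$, hence in $T\cap I$. As $D$ is strong and $y\notin T$, we get $T\cap I=\emptyset$. So $T\subseteq A$.

By maximality, each vertex of $T$ has an in-neighbor in $O$, and this in-neighbor lies in $T$. Thus $T$ meets two parts, and every vertex is adjacent to a vertex of $T$. It follows that every vertex of $I$ has an arc into $T$. Such an arc is not tight, so $W=\emptyset$.

Now (1) gives $k(D)\le[y\in I]$. Hence $y\in I$ and $t=1$, which forces $S=\emptyset$. But then no arc leaves $O$, a contradiction. ∎

**Lemma 10.** *Let $(O,I)$ be a maximal pair in an SMD, and let $x\in W$. Every vertex of $I\setminus V^*$ dominates $x$, and every vertex of $V^*\setminus O$ has an out-neighbor in $I\setminus V^*$. Hence all these vertices, which include all of $B$, have distance $0$ to $x$.*

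*Proof.* A vertex of $I\setminus V^*$ is adjacent to $x$, and $x\in O$ cannot dominate it. The second statement follows from maximality. ∎

**Lemma 11.** *Let $(O,I)$ and $(O',I')$ be maximal pairs in an SMD without sources. Let $x\in W$ and $x'\in W'$, and put $T=\{v:\mathrm{dist}(v,x)=0\}$ and $T'=\{v:\mathrm{dist}'(v,x')=0\}$.*

*(a) Either $x$ and $x'$ have a common in-neighbor, or $x\in T'$, or $x'\in T$. In particular, $T\cap T'\ne\emptyset$.*

*(b) If $I\cap I'\neq\emptyset$, then $T\cap T'$ has a vertex outside $O\cup O'$.*

*Proof.* (a) An arc between $x$ and $x'$ is tight for both pairs, so assume $x\approx x'$. Let $c\to x$. Either $c\to x'$ or $x'\to c$. In the latter case $x'\in T$: if $x'\in O$ the arc $x'c$ is tight, and otherwise Lemma 10 applies.

(b) Suppose that $T\cap T'\subseteq O\cup O'$, and let $z\in I\cap I'$. The in-neighbors of $z$ lie outside $O\cup O'$, so $z\notin T\cap T'$. Say $z\notin T$. Then $z\in W$ by Lemma 10.

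Let $c$ be any in-neighbor of $x$. Then $c\in T\setminus O$ and $c\not\approx z$. An arc $zc$ would put $z$ in $T$, so $c\to z$. Hence $c\notin O'$, and therefore $c\notin T'$ and $z\notin T'$.

So $T'$ contains no in-neighbor of $x$. Since $z\notin T'$, the same argument shows that $T$ contains no in-neighbor of $x'$. By (a) and symmetry we may assume $x'\in T$. By maximality, some arc entering $x'$ is tight for $(O,I)$. Its tail lies in $T$, a contradiction. ∎

## 3 A Min-Max Theorem for Out-Branchings

Throughout this section, $U$ is an SMD and $E$ is a set of vertices from which all of $U$ is reachable. An **$E$-forest** is a spanning union of disjoint out-trees with roots in $E$. Define
$$\lambda(U,E)=\max\ \min_{v\in E}\big(\mathrm{ex}+[v\notin I]+\mathrm{dist}(v,z)\big),$$
where the maximum is over all pairs in $U$ and all vertices $z$. Note that $\lambda(U,E)\geq 1$. Our goal is the following theorem.

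**Theorem 12.** *The least number of leaves of an $E$-forest of $U$ is $\lambda(U,E)$.*

Let $U^E$ be the strong SMD obtained by adding a vertex $\rho$, in a new part, which is dominated by all of $U$ and dominates exactly $E$.

**Lemma 13.** *We have $\lambda(U,E)=k(U^E)+1$. If $\lambda(U,E)\geq2$, then it is attained by a maximal pair with $z\in W$.*

*Proof.* A pair in $U$ is a pair in $U^E$ with $\rho\in S$. Measuring distances from $\rho$ gives $k(U^E)\geq\lambda(U,E)-1$. This settles the case $k(U^E)=0$.

Otherwise take a pair in $U^E$ and $y,x\in W$ from Lemma 9. If $\rho\in I$, then $W=\{\rho\}$ and $E\subseteq S$, so its value is at most $0$. Hence $\rho\notin I$, and $y,x$ lie in $U$. For every $v\in E$, following the walk $y\rho v$ gives
$$k(U^E)\le \mathrm{ex}_U-1+[v\notin I]+\mathrm{dist}_U(v,x),$$
where the right side refers to the restriction of the pair to $U$. By (1), making this restriction maximal does not decrease the right side. ∎

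### 3.1 Splitting a Weight Function

Let $\alpha,\beta$ be integer functions on $V(U)$ with
$$\beta(u)\le\alpha(v)\quad\text{for every arc }uv.\tag{2}$$
Thus $u\not\approx v$ and $\beta(v)>\alpha(u)$ together imply $u\to v$.

We say that $v$ **covers** an integer $j$ if $\alpha(v)<j\le\beta(v)$. By (2), all vertices covering $j$ lie in one part, which we call the part of $j$. For a finite set $J$ of integers, put
$$c_J(a)=|\{j\in J:j\le a\}|,\qquad \omega_J(v)=c_J(\beta(v))-c_J(\alpha(v)).$$
We call $J$ **admissible** if its least element is covered and $\omega_J(Q)\le1$ for every walk $Q$.

Suppose that $\omega_J\le1$ on vertices but some walk has weight at least $2$. Then there is a **bad walk**, whose two ends have weight $1$ and whose inner vertices have weight $0$. By (2), each inner vertex $z$ of a bad walk satisfies
$$0<c_J(\alpha(z))=c_J(\beta(z))<|J|.\tag{3}$$

**Lemma 14.** *If $(\beta-\alpha)(Q)\le r$ for every walk $Q$, where $r\geq1$, then there are at most $r$ disjoint admissible sets whose union contains all covered integers.*

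*Proof.* We scan the integers from the least covered one to the greatest, and build sets that are either *open* or *closed*. Let $P$ denote the part of the last covered integer scanned before $j$. Step $j$ has two stages.

1. If $j$ is covered and its part is not $P$, close all open sets. Otherwise, for each $z\notin P$ with $\beta(z)\le\alpha(z)=j-1$, close all open sets whose maximum is at most $\beta(z)$.
2. If some vertex $w$ covers $j$ and the maxima of all open sets, then $w$ *opens* the new set $\{j\}$. Otherwise add $j$ to the open set with the least maximum, if there is an open set.

Every covered integer is placed in a set. If $q$ sets are open after step $j$, their maxima are $j-q+1,\dots,j$.

*Each set $J$ is admissible.* Its covered elements all have the same part $P$. No vertex covers two consecutive elements of $J$, since the second would have started a new set. So $\omega_J\le1$, with equality only on $P$.

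The second vertex $z$ of a bad walk therefore lies outside $P$ and is an inner vertex. By (3), there are consecutive elements $j'<j$ of $J$ such that $\alpha(z)$ and $\beta(z)$ both lie in $[j',j)$. If $\beta(z)\le\alpha(z)$, then $J$ was closed by step $\alpha(z)+1$. Otherwise it was closed by step $\beta(z)$. In both cases $J$ could not have received $j$.

*There are at most $r$ sets.* We prove the following by induction. If $w$ opens a set at step $j$, when $c$ sets are closed, then some walk ending at $w$ has $(\beta-\alpha)$-weight at least $c+\beta(w)-\alpha(w)$. At most $\beta(w)-\alpha(w)$ sets are open just after this step. So this weight bounds the number of sets created so far, and the lemma follows.

The claim is trivial for $c=0$. Otherwise consider the most recent closing, and let $w'$ be the last vertex to open a set before it. Let $N\geq c$ be the number of sets existing at that closing. By induction, some walk $Q$ ending at $w'$ has weight at least $N$.

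If $w\not\approx w'$, then $w'\to w$ because $\beta(w)\geq j>\alpha(w')$, and we append $w$ to $Q$.

Suppose $w\approx w'$. If the closing had been caused by a change of part, then returning to the part of $w'$ would have required a further closing. So it was caused by a vertex $z\not\approx w'$. Choose such a $z$ with $\beta(z)$ largest. Exactly $\alpha(z)-\beta(z)$ sets stayed open, so $c=N+\beta(z)-\alpha(z)$.

The sets closed by $z$ had maxima greater than $\alpha(w')$. Hence $\beta(z)>\alpha(w')$ and $w'\to z$. Also $\beta(w)\geq j>\alpha(z)$, so $z\to w$. We append $z$ and $w$ to $Q$. ∎

### 3.2 Choosing a Root

Suppose $U$ has no source. Every initial strong component then meets two parts, so there is only one such component. We call it $Z$.

**Lemma 15.** *Suppose $U$ has no source, $E\subseteq Z$, $|E|\geq2$ and $\lambda(U,E)\le\ell$. Then $\lambda(U,E-v)\le\ell$ for some $v\in E$.*

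*Proof.* A **certificate** is a maximal pair together with a vertex $x\in W$. For a certificate, put
$$\delta(v)=\min\{|V(U)|,\ \mathrm{dist}(v,N^-(x))\},$$
$$\alpha(v)=\delta(v)+[v\notin I],\qquad\beta(v)=\delta(v)+[v\in O],\qquad \mathrm{val}(v)=\mathrm{ex}+\alpha(v).$$
These functions satisfy (2), and $\beta-\alpha=\chi$.

For nonempty $E'\subseteq Z$, we have $\lambda(U,E')>\ell$ if and only if some certificate has $\mathrm{val}>\ell$ on $E'$. One direction follows from Lemma 13, as all arcs into $x$ are tight. For the other, take $z\in N^-(x)$ in the definition of $\lambda$.

Certificates have two further properties.

- **(C1)** We have $\delta=0$ on $I\setminus V^*$ and on $V^*\setminus O$.
- **(C2)** If $u\notin O$ and $\alpha(u)\geq2$, then $u\notin V^*$, and $\alpha(a)\geq\alpha(u)$ for all $a\in O\setminus V^*$.

Property (C1) is Lemma 10. For (C2), note that $\delta(u)\geq1$, so $u\notin V^*$. Take an out-neighbor $w\in I$ of $u$. Then $\delta(w)\geq\delta(u)$, so $w\in W$ by (C1). Since $a\in O$, we get $w\to a$, and thus $\delta(a)\geq\delta(u)$. Finally, $a\notin I$.

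Suppose the lemma fails, and pick distinct $v_1,v_2\in E$. For $i=1,2$, choose a certificate with $\mathrm{val}_i>\ell$ on $E-v_i$ and, subject to this, with $\mathrm{val}_i(v_i)$ largest. Then $\mathrm{ex}_i\le\mathrm{val}_i(v_i)\le\ell$.

From now on, $\alpha=\alpha_1+\alpha_2$ and $\beta=\beta_1+\beta_2$. By (1), every walk has $(\beta-\alpha)$-weight at most $2$, and at most $1$ if $I_1\cap I_2=\emptyset$. Define
$$g_\tau(J)=\omega_J(V(U))+c_J(\tau).$$
This function is additive in $J$. For $\tau\geq0$ and all large $N$,
$$g_\tau(\{1,\dots,N\})=\mathrm{ex}_1+\mathrm{ex}_2+\tau.\tag{4}$$

**Claim A.** *For each admissible $J$ there is a certificate with $\mathrm{val}(v)\geq g_{\alpha(v)}(J)$ for all $v\in Z$.*

Let $I$ be the set of first vertices of walks of $\omega_J$-weight $1$. Let $O$ be the set of vertices with no out-neighbor in $I$. A vertex of weight $1$ lies in $O\cap I$, and a vertex of weight $0$ outside $O$ lies in $I$. So $\chi\geq\omega_J$, and this persists when we make the pair maximal.

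Let $x$ cover $\min J$. Then $x\in W$ and $c_J(\alpha(x))=0$. Let $Q$ be a shortest path from $v$ to $N^-(x)$. By (2) we have $\omega_J(Q)\le-c_J(\alpha(v))$. By (1),
$$\mathrm{val}(v)=\chi(V(U)\setminus Q)\geq\omega_J(V(U))-\omega_J(Q)\geq g_{\alpha(v)}(J).$$

**Claim B.** *Let $\tau\le\alpha(v_2)$, and let $j\geq1$ be uncovered. Then $g_\tau(\{j\})\le0$, unless $j=1$ and $I_1\cap I_2=\emptyset$, in which case $g_\tau(\{j\})\le1$.*

We have $\omega_{\{j\}}\le0$. This proves the last bound, and it also settles the case $j>\tau$.

If $I_1\cap I_2\neq\emptyset$, Lemma 11(b) gives a vertex $z$ with $\beta(z)=0$. Otherwise $x_1\neq x_2$, and Lemma 11(a) gives an in-neighbor $z$ of $x_1$ or $x_2$ with $\beta(z)\le1$. So in all remaining cases $\beta(z)<j\le\alpha(v_2)$. By (2), a path from $v_2$ to $z$ contains a vertex $u$ with $\beta(u)<j\le\alpha(u)$. Then $\omega_{\{j\}}(u)=-1$, which proves the claim.

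*Case 1: $\mathrm{val}_i(v_i)=\ell$ for some $i$, say $i=2$.* Put $\tau=2\ell+1-\mathrm{ex}_1-\mathrm{ex}_2$. Then $\alpha\geq\tau$ on $E-v_1$.

Apply Lemma 14, (4) and Claim B. If $I_1\cap I_2\neq\emptyset$, we obtain at most two admissible sets with total $g_\tau$ at least $2\ell+1$. Otherwise we obtain one with $g_\tau$ at least $2\ell$. Either way, some admissible $J$ has $g_\tau(J)\geq\ell+1$.

The certificate of Claim A then has $\mathrm{val}>\ell$ on $E-v_1$. Since $\mathrm{val}_2(v_1)\geq\ell+1$, we have $\tau-\alpha(v_1)\le\ell-\mathrm{val}_1(v_1)$. So this certificate has value at least $\mathrm{val}_1(v_1)+1$ at $v_1$. This contradicts the choice of the first certificate.

For the remaining cases, call $(u_1,u_2)$ **crossed** if
$$\alpha_1(u_2)\geq\alpha_1(u_1)+2\quad\text{and}\quad\alpha_2(u_1)\geq\alpha_2(u_2)+2.$$
Outside Case 1, $(v_1,v_2)$ is crossed.

**Claim C.** *Let $(u_1,u_2)$ be crossed. Then $u_1\approx u_2$, $u_2\in S_1\setminus V_1^*$, and $\alpha_1(u_2)=\alpha_1(u_1)+2$. Moreover, there is $c_2\in S_1$ with $\alpha_1(c_2)=\alpha_1(u_1)+1$, where $c_2=x_2$ if $u_2\to x_2$, and $\alpha_2(c_2)=\beta_2(u_2)$ otherwise. The same holds with the indices exchanged.*

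Along an arc, $\alpha_i$ drops by at most $1$, and it drops only if the tail lies in $S_i$. Hence $u_1\approx u_2$.

If $u_2\to x_2$, let $c_2=x_2$. Then $u_1\not\to c_2$, because $\alpha_2(u_1)\geq2$.

Otherwise let $c_2$ follow $u_2$ on a shortest path to $N^-(x_2)$ for the second pair. Such a path exists since $\delta_2(u_2)<|V(U)|$, and it gives $\alpha_2(c_2)=\beta_2(u_2)$. An arc $u_1c_2$ would give $\beta_2(u_1)\le\beta_2(u_2)$, forcing $u_2\in W_2$ and $u_1\in S_2\cap V_2^*$. This contradicts (C2).

In both cases $u_2\to c_2\to u_1$. The function $\alpha_1$ must drop along both arcs, and (C2) gives $u_2\notin V_1^*$. This proves the claim.

*Case 2: $(v_1,v_2)$ is crossed and $V_1^*=V_2^*$.* Take a crossed $(u_1,u_2)$ with $\alpha_1(u_1)$ least.

Suppose $u_2\to x_2$. Then $x_2\in S_1\cap V_1^*$, so $x_2$ has an in-neighbor $a\in O_1\setminus V_1^*$. But then $\alpha_1(a)\le\alpha_1(x_2)<\alpha_1(u_2)$, contrary to (C2). So $u_2\not\to x_2$, and likewise $u_1\not\to x_1$.

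Now $u_1\notin I_1$ by Lemma 10, and $u_1\notin O_1$ by (C2) applied to $u_2$. Therefore
$$\alpha_1(c_1)=\beta_1(u_1)=\alpha_1(u_1)-1=\alpha_1(c_2)-2.$$
Symmetrically, $\alpha_2(c_2)=\alpha_2(c_1)-2$. So $(c_1,c_2)$ is crossed, contrary to our choice.

*Case 3: $(v_1,v_2)$ is crossed and $V_1^*\neq V_2^*$.* By Claim C, each certificate has value $\ell-1$ at one of $v_1,v_2$ and $\ell+1$ at the other. Put $\tau=2\ell-\mathrm{ex}_1-\mathrm{ex}_2$. Then $\alpha(v_1)=\alpha(v_2)=\tau\geq2$, and $\alpha\geq\tau$ on $E$. By Claim A, every admissible set has $g_\tau\le\ell$.

Let $z$ be a vertex with $\beta(z)>\alpha(z)$, say $z\in W_1$. Then $z$ lies in $B_2$ or $A_2$, and it is adjacent to both $v_1$ and $v_2$.

- If $z\in B_2$, then $\alpha_2(z)=\beta_2(z)=0$. This forces $z\to v_1$, so $\beta(z)\le\alpha_1(v_1)<\tau$.
- If $z\in A_2$, then $\alpha_2(z)\geq\alpha_2(v_1)$ by (C2). This forces $v_2\to z$, so $\alpha_1(z)>\alpha_1(v_1)$ and $\alpha(z)>\tau$.

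Hence $\tau$ is uncovered. Both $v_1$ and $v_2$ have $\omega_{\{\tau\}}=-1$, so $g_\tau(\{\tau\})\le-1$.

Let $J_<$ and $J_>$ be the smallest intervals containing the covered integers below and above $\tau$, respectively. By (3), a bad walk for either interval would have $(\beta-\alpha)$-weight $2$. For $J_<$ it would end outside $O_1\cap O_2$, and for $J_>$ it would start outside $I_1\cap I_2$. Both are impossible by (1). So each interval is empty or admissible.

If $J_<\neq\emptyset$, then $I_1\cap I_2\neq\emptyset$, and (4) with Claim B gives $2\ell\le\ell+\ell-1$. If $J_<=\emptyset$, they give $2\ell\le\ell+1-1$. Both inequalities are false, which completes the proof. ∎

### 3.3 Constructing the Branching

*Proof of Theorem 12.* An $E$-forest with $\ell$ leaves can be partitioned into $\ell$ paths, one of which, $P$, starts at a root $v\in E$ and contains a given vertex $z$. For any pair, (1) gives $[v\notin I]+\mathrm{dist}(v,z)\le1-\chi(P)$. Each other path has $\chi$-weight at most $1$. Hence $\lambda(U,E)\le\ell$.

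For the converse, let $\ell=\lambda(U,E)$. We use induction on $|V(U)|$.

*Suppose $U$ has no source.* We first show that $\lambda(U,E\cap Z)\le\ell$. If not, take a pair and $z\in W$ from Lemma 13. Some vertex of $Z$ equals or dominates $z$, and moving $z$ to that vertex decreases no distance. It is unreachable from $E\setminus Z$, so $\lambda(U,E)>\ell$, a contradiction.

Repeated use of Lemma 15 now gives $v\in E\cap Z$ with $\lambda(U,\{v\})\le\ell$. A pair in $U-v$ is a pair in $U$ with $v\in S$, which shows that $\lambda(U-v,N^+(v))\le\ell$. We apply induction and join $v$ to the roots of the resulting forest.

*Suppose $U$ has a source $w$.* Every pair has excess at most $\ell$. By König's theorem, $V(U)$ can be partitioned into at most $\ell$ paths and some cycles. There is at least one path, so by Fact 4 we may assume that there are no cycles.

Recursively, call a path *rooted* if its first vertex lies in $E$ or has an in-neighbor on a rooted path. If all paths are rooted, we obtain an $E$-forest with at most $\ell$ leaves.

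Otherwise, recall that all sources lie in $E$ and that $w$ dominates every vertex outside its part. So the first vertex of an unrooted path lies in the part of $w$, and it has an in-neighbor, necessarily on an unrooted path. Thus there is a cyclic sequence $P_1,\dots,P_q$ of unrooted paths in which the first vertex of each has an in-neighbor on the preceding path. None of these in-neighbors is a first vertex.

Exchange $w$ with the first vertex $w'$ of $P_1$. This gives two paths again, because $w$ dominates everything outside its part, and $w'$ dominates everything outside that part on rooted paths. Now the path starting at $w$ is rooted. Then so are $P_2,\dots,P_q$, the path starting at $w'$, and all other paths that were rooted before. The number of rooted paths has increased, and we repeat. ∎

Since $\lambda(D,\{y\})\le k(D)+1$ by definition, we obtain the following consequence.

**Corollary 16.** *Every vertex of a strong SMD $D$ is the root of an out-branching, and of an in-branching, with at most $k(D)+1$ leaves.*

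## 4 A Min-Max Theorem for Strong Subdigraphs

In this section we prove the next statement. Together with Lemma 8, it gives $m(D)=n+k(D)$ and Theorem 2.

**Theorem 17.** *Every strong SMD $D$ on $n\geq2$ vertices has a strong spanning subdigraph with at most $n+k(D)$ arcs.*

### 4.1 The Hamiltonian Case

The cycle-merging steps in the next proof are in the style of [13].

**Lemma 18.** *A strong SMD $D$ with $n\geq 2$ and $k(D)=0$ is Hamiltonian.*

*Proof.* By König's theorem, $D$ has a cycle factor. Suppose it is not Hamiltonian. By Fact 5, some cycle factor has a cycle $C$ containing a vertex $w$ and all of $N^-(w)$: take $w=v^-$ for an entering arc $uv$. Choose such a factor with $C$ longest, and put $X=V(C)$ and $Y=V\setminus X$. Then

$$\text{no cycle factor has a cycle whose vertex set properly contains }X.\tag{5}$$

We call the ends of arcs entering $X$ *tails* and *heads*, and order $X$ along $C$ starting at $w$. Note that $w$ is not a head.

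*Step 1: every entering arc $uv$ has $u^+\approx v^-$.* Take a counterexample with the earliest head. An arc $v^-u^+$ would merge two cycles, so $u^+\to v^-$. This entering arc has an earlier head, so $u^{++}\approx v^{--}$.

An arc $u^+v^{--}$ would now give $v^{---}\approx v^{--}$, and an arc $u^{++}v^-$ would give $u^{+++}\approx u^{++}$. Both are impossible. Hence $v^{--}\to u^+$ and $v^-\to u^{++}$. The cycle $v^{--}u^+v^-u^{++}\cdots u\,v\cdots v^{--}$ contradicts (5).

*Step 2: all these vertices $u^+,v^-$ lie in one part.* Let $u_1v_1$ be an entering arc with the earliest head, and let $P$ be the part of $v_1^-$. As $v_1^-$ is not a head, it dominates $Y\setminus P$.

Suppose some entering arc $u_2v_2$ has $v_2^-\notin P$, and take $v_2$ earliest. Entering arcs with earlier heads have their tails outside $P$, so $v_2^-$ dominates $Y\cap P$. Let $R_1$ be the segment of $C$ from $v_1$ to $v_2^-$, and let $R_2$ be the segment from $v_2$ to $v_1^-$.

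If $u_1$ and $u_2$ lie on the same cycle, insert $R_i$ between $u_i$ and $u_i^+$ for $i=1,2$. Otherwise, one of the following cyclic sequences merges their two cycles with $C$:

- $u_1\,R_1\,u_1^+\,u_2^+\cdots u_2\,R_2\,u_1^{++}\cdots u_1$, if $u_1^+\to u_2^+$;
- $u_2\,R_2\,u_2^+\,u_1^+\cdots u_1\,R_1\,u_2^{++}\cdots u_2$, if $u_2^+\to u_1^+$ and $u_2^{++}\in P$;
- $u_2^+\,u_1^+\cdots u_1\,R_1R_2\,u_2^{++}\cdots u_2^+$, if $u_2^+\to u_1^+$ and $u_2^{++}\notin P$.

Each outcome contradicts (5). Consequently no head or tail lies in $P$.

*Step 3: the side $Y$.* Let $I_Y$ be the smallest set that contains $u^+$ for every tail $u$, and contains $p^+$ whenever $p\in Y$ has an out-neighbor in $I_Y$. We claim that $I_Y\subseteq P$.

If not, take a shortest sequence $p_0,\dots,p_q$ in $Y$ such that $p_0v$ is an entering arc, $p_j\to p_{j-1}^+$ for $j\geq1$, and $p_q^+\notin P$. Replace $v^-v$ and the arcs $p_jp_j^+$ by $p_0v$, $v^-p_q^+$ and the arcs $p_jp_{j-1}^+$. The resulting cycle factor contradicts (5).

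Let $S_Y$ be the set of predecessors of $I_Y$. Then $|S_Y|=|I_Y|$, and $S_Y$ contains all tails and all in-neighbors of $I_Y$ in $Y$.

*Step 4: the side $X$.* Let $U$ be $D[X]$ with a new vertex $w_0\in P$ that is dominated by $X\setminus P$ and has no out-neighbor. Let $E$ be the set of heads.

If $U$ had a Hamiltonian path starting at a head $v$, we could delete $w_0$ and insert the rest between $u$ and $u^+$, for an entering arc $uv$. This contradicts (5). By Theorem 12, $\lambda(U,E)\geq2$. Take $(O',I')$ and $z\in W'$ from Lemma 13.

We have $w_0\in W'$. Otherwise $z\in X$, and applying (1) to the path that follows $C$ from a head would give $\lambda(U,E)\le1+\chi'(w_0)\le1$. In particular, $O'\cap X\subseteq P$. If $z=w_0$, replace $z$ by a head, which decreases no distance. We now have $z\in X$ and
$$\chi'(X)+[v\notin I']+\mathrm{dist}'(v,z)\geq1\quad\text{for all }v\in E.$$

Put $O=(O'\cap X)\cup(Y\setminus S_Y)$ and $I=(I'\cap X)\cup I_Y$. By Step 3 this is an independent pair in $D$, of excess $\chi'(X)$. On any path from $Y$ to $z$, the last entering arc $uv$ has length $[v\notin I']$, and the rest of the path lies in $X$. Hence $k(D)\geq1$, a contradiction. ∎

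### 4.2 Compatible Branchings

For the rest of this section let $k=k(D)\geq1$. Fix a maximal pair and $y_0,x_0\in W$ as in Lemma 9. Put $t=\mathrm{dist}(y_0,x_0)$ and $d(v)=\mathrm{dist}(y_0,v)$. Since the value $k$ is maximum, $0\le d\le t$. Let
$$Y=\{v:d(v)=0\},\qquad T=\{v:d(v)=t\}.$$
Lemma 10 and its converse give $B\subseteq T$ and $A\subseteq Y$. The sets $Y\setminus I$ and $T\setminus O$ are nonempty, as they contain $N^+(y_0)$ and $N^-(x_0)$, respectively.

An arc is **ascending** if $d$ increases along it. Such an arc is not tight, and it increases $d$ by exactly $1$.

Call an out-branching **optimal** if its root is in $Y\setminus I$ and it has at most $k+1$ leaves. Call an in-branching **optimal** if its root is in $T\setminus O$ and it has at most $k+1$ leaves.

**Lemma 19.** *In an optimal out-branching, all leaves lie in $O$, and all vertices of $O$ have out-degree at most $1$. It has exactly one ascending arc into each of the levels $1,\dots,t$ of $d$, and all its other arcs are tight. The same holds for optimal in-branchings, with $I$ and in-degrees.*

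*Proof.* The out-branching has $|I|$ arcs with head in $I$, at least $|O|-k-1$ arcs with tail in $O$, and at least one ascending arc into each of the $t$ levels. These sets of arcs are disjoint, and the bounds sum to $n-1$. So equality holds throughout. The case of in-branchings is symmetric. ∎

By Corollary 16, we may fix an optimal in-branching $F_z$ with root $z$ for every $z\in T\setminus O$.

If $t\geq1$, let $\mathcal C$ be the set of arcs leaving $Y$. Both ends of such an arc lie in $S$. If $t=0$, let $\mathcal C$ be the set of arcs from $A$ to $S$.

**Lemma 20.** *Every $y\in Y\setminus I$ is the root of an optimal out-branching $F$ such that each arc of $F$ in $\mathcal C$ belongs to some $F_z$.*

*Proof.* Obtain an SMD $D'$ from $D$ by reversing every arc of $\mathcal C$ that lies in no $F_z$, and discarding duplicates. The reversed arcs are neither tight nor ascending.

The pair $(O,I)$ stays independent and maximal in $D'$. Indeed, for $t\geq1$ no tight arc is lost. For $t=0$ no arc into $I$ is lost, and each vertex outside $I$ keeps a tight in-arc in $F_z$.

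The digraph $D'$ is strong. Every vertex reaches all of $T\setminus O$ through the branchings $F_z$. The set $T\setminus O$ contains all in-neighbors of $x_0$, so it reaches $x_0$ and every vertex outside $V^*$. Every vertex of $V^*$ still has an in-neighbor, so it is reached too.

Suppose that $k'=k(D')>k$, and take a pair $(O',I')$ in $D'$ from Lemma 9, with corresponding sets $Y'$ and $T'$. All distances are now taken in $D'$. Lemma 11(a) and its converse give $x_1\in T\cap T'$ and $y_1\in Y\cap Y'$. For the vertices $y_1,x_1$, the two pairs have values at least $k$ and $k'$.

Assume first that $I\cap I'=\emptyset$, and let $M=V\setminus(O\cup O')$. The pair $(O\cap O',I\cup I')$ has excess $\mathrm{ex}+\mathrm{ex}'+|M|$. It gives an arc $uv$ the length $\mathrm{len}(uv)+\mathrm{len}'(uv)-[u\in M]$. So its value for $y_1,x_1$ is at least $k+k'>k(D')$, which is impossible.

Hence $I\cap I'\neq\emptyset$, and Lemma 11(b) gives $z\in(T\cap T')\setminus(O\cup O')$. The branching $F_z$ lies in $D'$. Counting its arcs against $(O',I')$ as in Lemma 19 shows that it has at least $k'+1$ leaves, a contradiction.

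So $k(D')\le k$. By Corollary 16, $D'$ has an out-branching $F$ rooted at $y$ with at most $k+1$ leaves. The count of Lemma 19 applies in $D'$, so every arc of $F$ is tight or ascending. Thus $F$ uses no reversed arc. ∎

### 4.3 Gluing the Branchings

**Lemma 21.** *Theorem 17 holds when $t\geq1$.*

*Proof.* Let $X=V\setminus Y$. We have $O\cap X\subseteq W$ and $I\cap Y\subseteq W$. No tight arc leaves $Y$. Hence every vertex of $O\cap X$ dominates $Y\setminus V^*$, and every vertex of $I\cap Y$ is dominated by $X\setminus V^*$. Both $Y\setminus V^*$ and $X\setminus V^*$ are nonempty.

Take $F$ from Lemma 20. It has exactly one arc $uv$ leaving $Y$, and this is also the only such arc of some $F_z$. So $F[X]$ is an out-tree rooted at $v$, and $F_z[Y]$ is an in-tree rooted at $u$. Let $P$ and $Q$ be their sets of leaves.

In $F$, all but $t$ vertices of $X\setminus I$ have their parent in $O\cap X$, and these parents are distinct. Similarly, in $F_z$ all but one vertex of $Y\setminus O$ have their out-arc into $I\cap Y$, with distinct heads. Therefore
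$$|P\cap O|=|O\cap X|-|X\setminus I|+t,\qquad |Q\cap I|=|I\cap Y|-|Y\setminus O|+1.\tag{6}$$
These two numbers sum to $k+1$.

In $F_z$, every vertex of $X\setminus I$ has an in-arc. So at least $|X\setminus I|-t$ vertices of $O\cap X$ have their out-arc inside $X$. By (6), at most $|P\cap O|$ arcs of $F_z$ go from $O\cap X$ to $Y$. Each vertex of $Q\setminus I$ is the head of such an arc, since it is not a leaf of $F_z$. Thus $|Q\setminus I|\le|P\cap O|$, and $Q\setminus I$ avoids $V^*$.

In $F$, every vertex of $Y\setminus O$ other than $u$ has an arc into $I\cap Y$. By (6), at most $|Q\cap I|$ arcs of $F$ go from $X$ to $I\cap Y$. Each vertex of $P\setminus O$ is the tail of such an arc. Thus $|P\setminus O|\le|Q\cap I|$, and $P\setminus O$ avoids $V^*$.

Start with the $n-1$ arcs of $F[X]\cup F_z[Y]\cup\{uv\}$. Give each vertex of $P\cap O$ one arc into $Y\setminus V^*$, so that every vertex of $Q\setminus I$ receives one. Give each vertex of $Q\cap I$ one arc from $X\setminus V^*$, so that every vertex of $P\setminus O$ sends one.

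There are now $n+k$ arcs. Every leaf of $F[X]$ has an arc into $Y$, and every leaf of $F_z[Y]$ has an arc from $X$. So the subdigraph is strong. ∎

**Lemma 22.** *Theorem 17 holds when $t=0$.*

*Proof.* Here $|W|=|S|+k$, and all distances are zero. Passing to the converse at the outset if necessary, assume that $A\neq\emptyset$ or $B=\emptyset$. Take $F$ from Lemma 20, rooted in $A$ if $A\neq\emptyset$. All arcs of $F$ and of each $F_z$ are tight.

*An auxiliary bipartite digraph.* The arcs of $F$ with head in $B$ form out-trees, the *$B$-trees*, whose roots form a set $S_B\subseteq S$. Let $G$ be the digraph on $W\cup S$ consisting of the arcs of $D$ between $W$ and $S$, and all arcs from $S_B$ to $W$. Every $s\in S$ has a child in $W\cup B$, so it has an out-neighbor in $G$. It follows that $G$ is semicomplete bipartite. Also, every $w\in W$ has an in-neighbor in $G$.

An initial strong component of $G$ that meets $W$ must meet $S$ too, so there is at most one such component $Z$. Suppose that $Z$ exists and $A\neq\emptyset$. Follow a path of $F$ from the root to its first vertex in $Z$. The last arc does not come from $W\cup S$, as $Z$ is initial. It does not come from $B$ either, since the path would already have visited $S_B\subseteq Z$. So it goes from $A$ to $S\cap Z$, and we choose $z$ so that $F_z$ contains it. In all other cases, choose $z$ arbitrarily.

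The arcs of $F_z$ with tail in $A$ form in-trees, the *$A$-trees*, whose roots form a set $S_A\subseteq S$. Let $G^*$ be $G$ together with all arcs from $W$ to $S_A$.

The digraph $G^*$ is strong. If $A=B=\emptyset$, it consists of all tight arcs, and all distances are zero. Otherwise every initial component of $G$ meets $S_A$. This holds for $Z$ by the choice of $z$. Any other initial component is a single vertex of $S$, whose in-arcs in $F_z$ must come from $A$. So each vertex of $W$ reaches all of $G^*$, and each vertex of $S$ reaches $W$.

Let $L$ be the set of leaves of the $A$-trees. Each vertex of $L\cup(S\setminus S_A)$ has an in-arc from $W$ in $F_z$, and the tails of these arcs are distinct. Hence
$$|L|+|S\setminus S_A|\le|W|.\tag{7}$$
Moreover, $L$ avoids $V^*$, so every vertex of $W$ dominates $L$.

The same arcs show that $G^*$ has a matching directed from $W$ to $S$ that covers $S$. Symmetrically, $F$ gives a matching directed from $S$ to $W$ that covers $S$. Together they partition $G^*$ into $k$ paths and some cycles. By Fact 6, $G^*$ has a strong spanning subdigraph $H$ with at most $2|W|$ arcs. Each vertex of $W$ has exactly one in-arc and one out-arc in $H$.

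*Restoring $A$.* If $A=\emptyset$, the arcs of $H$ leaving $W$ already belong to $D$. Otherwise pick $s_0\in S_A$, and replace $H$ by one of its out-branchings rooted at $s_0$. This discards only arcs leaving $W$. Their $|W|-|S|+1$ tails are the leaves of the branching, and we call them *free*.

Add the $A$-trees. For each $s\in S_A\setminus\{s_0\}$, redirect the branching arc entering $s$ to a leaf of the $A$-tree of $s$. Call a vertex of $L$ *open* while it has no in-arc. By (7), there are at least as many free vertices as open ones.

We now give each free vertex one arc, always to a vertex of $L$ that already reaches $s_0$. Initially, the leaves of the $A$-tree of $s_0$ are open and reach $s_0$.

Suppose some open vertex $a$ does not reach $s_0$. It reaches a free vertex $w$, which cannot have been given its arc yet. Join $w$ to an open vertex that reaches $s_0$. Then $a$ is open and reaches $s_0$, so the step can be repeated.

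Once all open vertices reach $s_0$, use the remaining free vertices to serve them, and join any surplus to a leaf of the $A$-tree of $s_0$. The resulting digraph is strong. Every vertex of $W\cup A$ has exactly one out-arc, and this arc belongs to $D$.

*Restoring $B$.* In the current digraph, every vertex outside $S$ has out-degree $1$, every vertex of $W$ has in-degree $1$, and the arcs leaving $S$ are exactly those entering $W$. So the previous step applies in the converse, using the $B$-trees and an in-branching rooted in $S_B$. It changes no arc leaving $W\cup A$.

We obtain a strong spanning subdigraph of $D$ consisting of one out-arc for each vertex of $O$ and one in-arc for each vertex of $I$. It has $|O|+|I|=n+k$ arcs. ∎

Lemmas 18, 21 and 22 prove Theorem 17, and hence Theorem 2.

## 5 The Polynomial Time Algorithms

**Lemma 23.** *For a strong SMD $D$, the number $k(D)$ can be computed in polynomial time. If $k(D)\geq1$, so can a pair and vertices as in Lemma 9.*

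*Proof.* Consider the linear program that minimizes the total of nonnegative arc weights, subject to every cut having weight at least $1$. By Lemma 8 and Theorem 17, its optimum is $n+k(D)$. The separation problem is a minimum cut computation, so the program can be solved in polynomial time [6].

Let $k(D)\geq1$. Add arcs between different parts, one at a time, for as long as this is possible without changing $k$. Call the result $\widehat D$, and consider a pair with $y,x\in W$ given by Lemma 9 for $\widehat D$.

Let $v\notin V^*$. If $v\notin O$, adding $vy$ preserves both independence and $\mathrm{dist}(y,x)$, so this arc is already present. Hence $v\in O$ if and only if $v\not\to y$ in $\widehat D$. Likewise, $v\in I$ if and only if $x\not\to v$. By maximality, these memberships determine those of the vertices of $V^*$.

So $y$ and $x$ determine the pair. This pair is also independent in $D$, where its value is at least $k(D)$. We try all $y,x$, keep a resulting pair that is independent, has $y,x\in W$ and attains $k(D)$, and make it maximal in $D$. ∎

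*Proof of Theorem 3.* By Lemmas 13 and 23, we can compute $\lambda$ in polynomial time. We follow the proof of Theorem 12. While there is no source, we test each $v\in E\cap Z$ for $\lambda(U,\{v\})\le\ell$, and continue with $(U-v,N^+(v))$ for one vertex that passes. Once there is a source, we need one bipartite matching, Fact 4, and at most $n$ exchanges of first vertices. ∎

*Proof of Theorem 1.* Compute $k(D)$. If it is zero, then $D$ is Hamiltonian, and Fact 7 finds a Hamiltonian cycle.

Otherwise compute a pair by Lemma 23. Use Theorem 3 to find the in-branchings $F_z$, and then the out-branching $F$ in the digraph $D'$ of Lemma 20. The constructions of Lemmas 21 and 22 are explicit, apart from at most one call to the algorithm of Fact 6. They return a strong spanning subdigraph with $n+k(D)$ arcs, which is optimal by Lemma 8. ∎

## 6 Concluding remarks

We have shown that MSSS is polynomial on semicomplete multipartite digraphs, as Bang-Jensen and Yeo conjectured. Optimality is always certified by disjoint cuts of a simple form: cuts at single vertices, together with one chain of nested sets.

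The algorithm calls a linear programming routine many times, and we have not tried to optimize its running time. A combinatorial method for computing $k(D)$ would be of interest.

Theorem 3 prescribes the root but leaves the other ends of the branching free. It therefore does not decide whether an SMD has a Hamiltonian path with both ends prescribed, a question recorded as open in [4].

## References

[1] J. Bang-Jensen, G. Gutin, A. Yeo. A polynomial algorithm for the Hamiltonian cycle problem in semicomplete multipartite digraphs. *J. Graph Theory* 29 (1998), 111–132.

[2] J. Bang-Jensen, J. Huang, A. Yeo. Strongly connected spanning subdigraphs with the minimum number of arcs in quasi-transitive digraphs. *SIAM J. Discrete Math.* 16 (2003), 335–343.

[3] J. Bang-Jensen, A. Yeo. The minimum spanning strong subdigraph problem for extended semicomplete digraphs and semicomplete bipartite digraphs. *J. Algorithms* 41 (2001), 1–19.

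[4] J. Brinkmann. The complexity of color-constrained paths in semicomplete multipartite digraphs. arXiv:2507.15667, 2025.

[5] P. Camion. Chemins et circuits hamiltoniens des graphes complets. *C. R. Acad. Sci. Paris* 249 (1959), 2151–2152.

[6] M. Grötschel, L. Lovász, A. Schrijver. The ellipsoid method and its consequences in combinatorial optimization. *Combinatorica* 1 (1981), 169–197.

[7] G. Gutin. Finding a longest path in a complete multipartite digraph. *SIAM J. Discrete Math.* 6 (1993), 270–273.

[8] G. Gutin, I. Razgon, E. J. Kim. Minimum leaf out-branching and related problems. *Theoret. Comput. Sci.* 410 (2009), 4571–4579.

[9] S. Khuller, B. Raghavachari, N. Young. Approximating the minimum equivalent digraph. *SIAM J. Comput.* 24 (1995), 859–872.

[10] L. Lovász. On two minimax theorems in graph. *J. Combin. Theory Ser. B* 21 (1976), 96–103.

[11] C. L. Lucchesi, D. H. Younger. A minimax theorem for directed graphs. *J. London Math. Soc.* (2) 17 (1978), 369–374.

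[12] A. Vetta. Approximating the minimum strongly connected subgraph via a matching lower bound. *Proc. SODA 2001*, 417–426.

[13] A. Yeo. One-diregular subgraphs in semicomplete multipartite digraphs. *J. Graph Theory* 24 (1997), 175–185.
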